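\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathfrak{X}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle\!\langle #1 \rangle\!\rangle}
\DeclareMathOperator{\Lip}{Lip}

\title[A short proof of the adjoint shadowing lemma]
{A short proof of the adjoint shadowing lemma via a smooth split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ni's adjoint shadowing lemma states that, on a hyperbolic attractor of a map or a flow, the same operator $\cS$ is determined by each of the following:
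\begin{enumerate}
\item duality with the tangent shadowing operator;
\item a `split-propagate' expansion;
\item the inhomogeneous adjoint equation.
\end{enumerate}
It also states that $\cS$ preserves H\"older continuity.
We give a short proof of the whole lemma.
The main step is to split by smooth approximations of the hyperbolic projections and to propagate for one fixed time.
This gives a contraction, which proves the H\"older statement for maps and flows at once, without the theorem that the hyperbolic splitting is H\"older.
The duality comes from one integration by parts, which also shows that the shadowing contribution of a flow is well-defined.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Literature review}
\hfill\vspace{0.1in}

Backpropagation differentiates an objective with respect to many parameters by solving a single linear equation for covectors, the adjoint equation.
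On a chaotic orbit, a typical solution of this equation grows exponentially.
Under uniform hyperbolicity there is also a bounded solution, the shadowing covector.
It gives the shadowing contribution to the linear response, that is, to the derivative of the physical measure \cite{Ruelle97}.

Wang \cite{Wang} computed adjoint sensitivities of chaotic flows from a Lyapunov decomposition, and Ni \cite{Ni18} constructed the bounded adjoint solution on a half orbit.
The adjoint shadowing lemma on the whole attractor is due to Ni \cite{Ni}; it is used in \cite{NiTong} to express the unstable contribution for flows.
Thakur and Nadarajah \cite{TN1,TN2} study approximations of the bounded solution on finite orbits.
The only proof of the full lemma that we know is the one in \cite{Ni}.

The technical part of that proof is H\"older continuity \cite[appendix A]{Ni}.
For the tangent operator of a map, this property goes back at least to Ruelle's treatment of the conjugacy \cite{Ruelle97}.
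To reach covectors and flows, Ni estimates the expansion directly.
His argument takes as input the theorem that the hyperbolic splitting is H\"older (see \cite[section 19.1]{KH}).
It then cuts the series at a time depending on the two points being compared, and expands the difference of each product of Jacobians.
For flows, a separate lemma is also needed, which compares two shadowing pairs and shows that they give the same shadowing contribution.
The proof below needs none of these steps.

Our tools are classical.
Viewing hyperbolicity as a property of an operator on continuous fields is Mather's idea \cite{Mather}, and the expansion is the Green's operator of an exponential dichotomy \cite{CL}; we verify it by the same telescoping as \cite{Ni}.
Integration by parts is the usual way to derive adjoint equations \cite{Wang,TN1}.
The conservation of $\nu F+\psi$ along orbits appears, for $\om=d\Phi$, in \cite{TN1,TN2}.
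Smooth approximations of invariant bundles are standard in the study of their regularity; see \cite{BGP} for a recent use.
The estimate \eqref{e:DF} is of Doeblin--Fortet type \cite{DF}, and we use it as one uses a parametrix in elliptic regularity.
What this paper adds is the way these tools are combined, mainly in lemma~\ref{l:holder}.

\subsection{Main results}
\hfill\vspace{0.1in}

We prove the two main theorems of \cite{Ni}, in the notation of that paper.
Let $K$ be a hyperbolic attractor of a smooth diffeomorphism or flow $f$, and let $\Phi$ be a smooth observable.
The continuous vector and covector fields on $K$ form the spaces $\cX$ and $\cX^*$; the $\alpha$-H\"older ones form $\cX^\alpha$ and $\cX^{*\alpha}$.
We write $\om X=X\om=\om(X)$ and $\om_t=\om\circ f^t$.
The pushforward is $f_*$, the pullback is $f^*$, and $\cP^s,\cP^u$ are the stable and unstable projections on covectors.

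Throughout, $\alpha\in(0,1]$ is any exponent with
\begin{equation}\label{e:alpha}
  \lambda\mu^\alpha<1,
\end{equation}
where $\lambda<1\le\mu$ are the contraction and Lipschitz rates in \eqref{e:hyp}.
This covers H\"older data of every exponent: such data are $\alpha$-H\"older for all small $\alpha$, the operator does not depend on $\alpha$, and smooth $X$ already determine it in (a).
Appendix~\ref{a:example} shows that $\cS$ need not preserve an exponent violating \eqref{e:alpha}.

For a map, the tangent shadowing operator $S$ sends $X$ to the continuous solution $v$ of $v=f_*v_{-1}+X$.
A perturbation $\delta f$ of the map corresponds to $X=\delta f\circ f^{-1}$, and its shadowing contribution is $SC:=\rho(d\Phi\,S(X))$.

\begin{restatable}[adjoint shadowing lemma for discrete-time]{theorem}{thmmap}
\label{t:map}
Let $K$ be a compact mixing axiom A attractor of a map, with physical measure $\rho$.
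Each condition below determines a unique linear operator $\cS:\cX^{*\alpha}\to\cX^*$, and the three operators coincide.
\begin{enumerate}
\item $\rho(\om S(X))=\rho(\cS(\om)X)$ for all $X\in\cX^\alpha$.
\item $\displaystyle \cS(\om)=\sum_{n\ge0}f^{*n}\cP^s\om_n-\sum_{n\le-1}f^{*n}\cP^u\om_n$.
\item $\nu=\cS(\om)$ is the only field in $\cX^*$ with $\nu=f^*\nu_1+\om$.
\end{enumerate}
This operator maps $\cX^{*\alpha}$ into itself.
For $\nu=\cS(d\Phi)$ and Lebesgue almost every initial point in the basin,
\[
  SC=\rho(\nu X)=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\nu_nX_n .
\]
\end{restatable}

Since $\nu$ is defined only on $K$, a time average starting off $K$ refers to an arbitrary continuous extension of $\nu X$.
Section~\ref{s:discuss} treats another natural reading.

For the flow of a vector field $F$, let $\cL_F$ be the Lie derivative and $\nabla$ the Riemannian derivative.
For a covector field, $\nabla_\nu F$ stands for $\nabla_F\nu-\cL_F\nu$.
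Let $\eps^c$ be the covector field which annihilates the stable and unstable subspaces and has $\eps^cF=1$.
A \emph{shadowing pair} of $X\in\cX^\alpha$ is a pair $(v,\eta)$ with
\[
  v,\ \nabla_Fv\in\cX^\alpha,\qquad \eta\in C^\alpha(K),\qquad \cL_Fv+\eta F=X,
\]
and $S(X)$ is the class of all such pairs.
The adjoint data form the space
\[
  \cA:=\{(\om,\psi)\in\cX^{*\alpha}\times C^\alpha(K):\ F(\psi)=\om F\}.
\]
For $(\om,\psi)\in\cA$, set
\[
  \pair{S(X);\om,\psi}:=\rho(\om v)-\rho(\eta\psi),
  \qquad
  SC:=\pair{S(X);d\Phi,\Phi-\rho(\Phi)} .
\]
This is the shadowing contribution of the perturbation $F+\gamma X$.
Our proof includes the facts that shadowing pairs exist and that the choice of pair is irrelevant.

\begin{restatable}[adjoint shadowing lemma for continuous-time]{theorem}{thmflow}
\label{t:flow}
Let $K$ be a compact mixing axiom A attractor of a flow, with physical measure $\rho$.
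Each condition below determines a unique linear operator $\cS:\cA\to\cX^*$, and the three operators coincide.
\begin{enumerate}
\item $\pair{S(X);\om,\psi}=\rho(\cS(\om,\psi)X)$ for all $X\in\cX^\alpha$.
\item $\displaystyle \cS(\om,\psi)=\int_0^\infty f^{*t}\cP^s\om_t\,dt-\int_{-\infty}^0f^{*t}\cP^u\om_t\,dt-\psi\eps^c$.
\item $\nu=\cS(\om,\psi)$ is the only field in $\cX^*$ with
\[
  \nabla_F\nu-\nabla_\nu F=\cL_F\nu=-\om\ \text{ on }K,
  \qquad \nu F=-\psi,
\]
where the last condition may be imposed on all of $K$ or at any one point.
\end{enumerate}
This operator maps $\cA$ into $\cX^{*\alpha}$.
For $\nu=\cS(d\Phi,\Phi-\rho(\Phi))$ and Lebesgue almost every initial point in the basin,
\[
  SC=\rho(\nu X)=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\nu_tX_t\,dt .
\]
\end{restatable}

The statement in \cite{Ni} also assumes decay of correlations.
That assumption serves there to relate $SC$ to the full linear response, and the theorem does not need it.

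Section~\ref{s:prep} fixes the setting, and section~\ref{s:holder} proves the only regularity estimate of the paper.
Sections~\ref{s:map} and~\ref{s:flow} prove the two theorems.
Section~\ref{s:discuss} comments on the hypotheses and on single orbits.

\section{Preparations}
\label{s:prep}

\subsection{Hyperbolicity and propagation}
\hfill\vspace{0.1in}

Time $t$ runs over $\Z$ for a map and over $\R$ for a flow.
For a flow we assume, as in \cite{Ni}, that $F\neq0$ on $K$.
For a map we put $F=0$ and $\eps^c=0$, so that the same formulas serve both cases.

Embed the phase manifold $\cM$ in some $\R^m$, and use Euclidean lengths and distances.
Since $K$ is compact, this changes only constants.
Identifying each cotangent space with the tangent space, we view fields as maps $K\to\R^m$.
We view linear maps between fibers as $m\times m$ matrices vanishing on normal vectors.
Write $\|\cdot\|$ for the sup norm on $K$ and $[\,\cdot\,]$ for the $\alpha$-H\"older seminorm; from now on `H\"older' means $\alpha$-H\"older.
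A continuous field of vectors or of fiber endomorphisms is a uniform limit of smooth ones: approximate its entries by polynomials, then project orthogonally to the tangent spaces.

Hyperbolicity means that $T_K\cM=V^s\oplus V^u\oplus\R F$ is a continuous invariant splitting, whose projections $P^s,P^u$ satisfy the first two bounds in
\begin{equation}\label{e:hyp}
  \|f_*^tP^s\|,\ \|f_*^{-t}P^u\|\le C\lambda^t\quad(t\ge0),
  \qquad
  \Lip(f^n|_K)\le C\mu^{|n|}\quad(n\in\Z).
\end{equation}
Here $0<\lambda<1$ and $C,\mu\ge1$; the last bound holds for some $\mu$ by smoothness.
The projections $\cP^s,\cP^u$ are the transposes of $P^s,P^u$.
To treat vectors and covectors together, we also denote them by $P^s,P^u$.
The center projection $P^c:=I-P^s-P^u$ is
\[
  P^cv=(v\eps^c)F\ \text{ on vectors},
  \qquad
  P^c\om=(\om F)\eps^c\ \text{ on covectors}.
\]

Define the group of propagation operators by
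\[
  T^tv:=f_*^tv_{-t}\ \text{ on }\cX,
  \qquad
  T^t\om:=f^{*t}\om_t\ \text{ on }\cX^*,
  \qquad T:=T^1 .
\]
These operators commute with the projections, and they fix $F$ and $\eps^c$.
On either space, $T^tw=J_t\,(w\circ f^{\pm t})$, where $J_t$ is a Jacobian matrix or its transpose, and so is smooth.
Transposition preserves norms, so in both cases \eqref{e:hyp} gives
\begin{equation}\label{e:decay}
  \|P^sJ_t\|,\ \|P^uJ_{-t}\|\le C\lambda^t\qquad(t\ge0).
\end{equation}
Hence $T^tP^s$ and $T^{-t}P^u$ have norm at most $C\lambda^t$ on continuous fields.

For a matrix function $J$ and a Lipschitz map $g:K\to K$, we have the product rule
\begin{equation}\label{e:product}
  [J\,(w\circ g)]\le\|J\|\Lip(g)^\alpha\,[w]+[J]\,\|w\| .
\end{equation}
So $T^t$ is bounded on H\"older fields, uniformly for bounded $t$.

\subsection{Physical measure}
\hfill\vspace{0.1in}
\label{s:measure}

We use the following standard properties of a mixing axiom A attractor and its physical (SRB) measure; see \cite[chapter 4]{Bowen} for maps and \cite{BR} for flows.
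The set $K$ contains a dense orbit.
The measure $\rho$ is an invariant ergodic probability with support $K$.
The time average of a continuous function $g$ on $\cM$ converges to $\rho(g)$ for Lebesgue almost every point of the basin, and for $\rho$-almost every point of $K$.

Full support implies that, for $\xi\in\cX^*$,
\begin{equation}\label{e:separate}
  \rho(\xi X)=0\ \text{ for all smooth }X
  \quad\Longrightarrow\quad \xi=0 .
\end{equation}
Indeed, letting $X\to\xi$ uniformly gives $\rho(|\xi|^2)=0$.

\section{H\"older continuity via a smooth split}
\label{s:holder}

The expansions in (b) propagate for infinite time, so they require the exact projections, which are rough.
Propagation for a fixed time tolerates a small error in the projections.
We may therefore split by smooth matrices and still obtain a contraction.

\begin{lemma}[regularity]\label{l:holder}
Let $w$ be a continuous field such that $w-Tw$ is H\"older.
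\begin{itemize}
\item[(i)] If $w\in\cX^*$ and $wF$ is H\"older, then $w$ is H\"older. In particular, $\eps^c$ is H\"older.
\item[(ii)] If $w\in\cX$ and $w\eps^c$ is H\"older, then $w$ is H\"older.
\end{itemize}
\end{lemma}

For maps, the conditions on $wF$ and $w\eps^c$ are empty.

\begin{proof}
(i) By \eqref{e:alpha}, we can fix an integer $N\ge1$ such that $L:=(C\mu^N)^\alpha\ge1$ satisfies $C\lambda^N<1/(4L)$.
Take smooth approximations $Q^s$ of $P^s$ and $\theta$ of $\eps^c$, and define $Q^u$ by
\[
  \xi=Q^s\xi+Q^u\xi+(\xi F)\theta\qquad\text{for all covectors }\xi .
\]
Then $Q^u$ is H\"older, because $F$ is, and it approximates $P^u$.
By \eqref{e:decay}, close enough approximations satisfy $\|Q^sJ_N\|,\|Q^uJ_{-N}\|\le1/(4L)$.
By \eqref{e:product}, the operator $R:=Q^sT^N+Q^uT^{-N}$ then satisfies, for some constant $B$ and all continuous fields $\xi$,
\begin{equation}\label{e:DF}
  \|R\xi\|\le\tfrac12\|\xi\|,
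  \qquad
  [R\xi]\le\tfrac12[\xi]+B\|\xi\| .
\end{equation}
The field
\[
  b:=w-Rw=Q^s(w-T^Nw)+Q^u(w-T^{-N}w)+(wF)\theta
\]
is H\"older, since $w-T^{\pm N}w$ are finite sums of terms $\pm T^n(w-Tw)$.
The first bound in \eqref{e:DF} gives $w=\sum_{k\ge0}R^kb$.
By induction, the two bounds give $[R^kb]\le2^{-k}([b]+2kB\|b\|)$.
This is summable, so $[w]<\infty$.

The field $w=\eps^c$ meets the hypotheses, since $w-Tw=0$ and $wF$ is constant.

(ii) The argument used only that $F$ is H\"older and $\eps^c$ is continuous.
Both are now known to be H\"older, so it applies to vector fields with $F$ and $\eps^c$ exchanged.
\end{proof}

\section{Adjoint shadowing for discrete-time}
\label{s:map}

\subsection{Green's operator and tangent shadowing}
\hfill\vspace{0.1in}

On both $\cX$ and $\cX^*$, the operator $I-T$ is invertible, with
\begin{equation}\label{e:inverse}
  (I-T)^{-1}=G:=\sum_{n\ge0}T^nP^s-\sum_{n\le-1}T^nP^u .
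\end{equation}
Indeed, the series converge in norm by \eqref{e:decay}, and their product with $I-T$, on either side, telescopes to $P^s+P^u=I$.
The tangent equation reads $v-Tv=X$, so $S(X)=GX$.
By lemma~\ref{l:holder}, $S$ maps $\cX^\alpha$ into itself.

\subsection{Adjoint shadowing lemma}
\hfill\vspace{0.1in}

\thmmap*

\begin{proof}
(b) $\Leftrightarrow$ (c).
The formula in (b) is $\nu=G\om$, and the equation in (c) is $\nu-T\nu=\om$.
So this is \eqref{e:inverse}.
Moreover, $\nu$ is H\"older by lemma~\ref{l:holder}.

(c) $\Rightarrow$ (a).
Let $v=S(X)$ and $h:=\nu\,Tv$.
Then $h\circ f=\nu_1f_*v=(T\nu)v$, so
\begin{equation}\label{e:parts}
  \nu X-\om v=\nu(v-Tv)-(\nu-T\nu)v=h\circ f-h .
\end{equation}
The right side has integral zero, since $\rho$ is invariant.

(a) $\Rightarrow$ (c).
By \eqref{e:separate}, at most one continuous field satisfies (a) for a given $\om$.
We have just seen that the solution of (c) does.

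Finally, (a) with $\om=d\Phi$ gives $SC=\rho(\nu X)$, which is the time average of $\nu X$ by section~\ref{s:measure}.
\end{proof}

\section{Adjoint shadowing for continuous-time}
\label{s:flow}

\subsection{Green's operator and tangent shadowing}
\hfill\vspace{0.1in}

For a continuous field $w$, write $Dw:=\frac{d}{dt}T^tw|_{t=0}$ when this derivative exists at every point and is continuous on $K$.
By the definition of the Lie derivative, $D=\cL_F$ on covector fields and $D=-\cL_F$ on vector fields.
The group law gives $\frac d{dt}T^tw=T^tDw$.
Hence
\begin{equation}\label{e:timeone}
  w-Tw=-\int_0^1T^tDw\,dt\quad\text{is H\"older whenever $Dw$ is.}
\end{equation}

By \eqref{e:decay}, we can define a bounded operator on both $\cX$ and $\cX^*$ by
\[
  Gw:=\int_0^\infty T^tP^sw\,dt-\int_{-\infty}^0T^tP^uw\,dt .
\]
It satisfies $P^cG=0$ and
\begin{equation}\label{e:inverseF}
  DGw=-w+P^cw,
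  \qquad
  GDw=-w+P^cw\quad\text{if $Dw$ exists}.
\end{equation}
For the first identity, note that $T^\tau Gw$ is given by the same two integrals with the endpoint $0$ replaced by $\tau$, and differentiate at $\tau=0$.
For the second, integrate $P^s\frac d{dt}T^tw$ and $P^u\frac d{dt}T^tw$; the terms at infinity vanish by \eqref{e:decay}.

Every $X\in\cX^\alpha$ has a shadowing pair, namely $v=GX$ and $\eta=X\eps^c$.
Indeed, $\cL_Fv=X-\eta F$ by \eqref{e:inverseF}, and $\eta$ is H\"older by lemma~\ref{l:holder}(i).
Since $v\eps^c=0$, equation \eqref{e:timeone} and lemma~\ref{l:holder}(ii) show that $v$ is H\"older.
So is $\nabla_Fv=\cL_Fv+\nabla_vF$.

\subsection{Adjoint shadowing lemma}
\hfill\vspace{0.1in}

\thmflow*

\begin{proof}
(b) $\Rightarrow$ (c).
The formula in (b) is $\nu=G\om-\psi\eps^c$, so $\nu F=-\psi$ on all of $K$.
By \eqref{e:inverseF}, $\cL_F\eps^c=0$, and the definition of $\cA$,
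\[
  \cL_F\nu=-\om+(\om F)\eps^c-F(\psi)\eps^c=-\om .
\]
Moreover, $\nu$ is H\"older by \eqref{e:timeone} and lemma~\ref{l:holder}(i).

(c) $\Rightarrow$ (b).
Let $\nu\in\cX^*$ be any solution of $\cL_F\nu=-\om$ with $\nu F=-\psi$ at one point.
Then $F(\nu F+\psi)=-\om F+F(\psi)=0$.
So the continuous function $\nu F+\psi$ is constant on a dense orbit, hence on $K$, hence zero.
By \eqref{e:inverseF},
\[
  G\om=-GD\nu=\nu-(\nu F)\eps^c=\nu+\psi\eps^c ,
\]
which is (b).
This also proves the uniqueness in (c).

(c) $\Rightarrow$ (a).
For any shadowing pair $(v,\eta)$ of $X$, the Leibniz rule gives
\begin{equation}\label{e:partsF}
  F(\nu v)=(\cL_F\nu)v+\nu\,\cL_Fv=-\om v+\nu(X-\eta F)=\nu X-(\om v-\eta\psi).
\end{equation}
The left side has integral zero: with $h=\nu v$, invariance gives
$\rho(F(h))=\rho\bigl(\int_0^1F(h)\circ f^t\,dt\bigr)=\rho(h\circ f^1-h)=0$.
Thus $\rho(\om v)-\rho(\eta\psi)=\rho(\nu X)$.
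The right side does not involve the pair, so $\pair{S(X);\om,\psi}$ is well-defined and (a) holds.

(a) $\Rightarrow$ (c).
By \eqref{e:separate}, the solution of (c) is the only continuous field satisfying (a).

Finally, $(d\Phi,\Phi-\rho(\Phi))\in\cA$, so (a) gives $SC=\rho(\nu X)$, which is the time average of $\nu X$ by section~\ref{s:measure}.
\end{proof}

\section{Discussions}
\label{s:discuss}

The proof shows where each hypothesis is needed.
The equivalence of (b) and (c) and the H\"older statement involve no measure, and they hold on every compact hyperbolic set; only the one-point version of (c) for flows needs a dense orbit.
The duality holds for every invariant probability on $K$, and it determines $\cS$ when that probability has full support.
The physical property enters only in the time averages.

The identities \eqref{e:parts} and \eqref{e:partsF} are pointwise.
Summing or integrating them along any orbit in $K$ shows that the tangent and adjoint averages over a time $\tau$ differ by $O(1/\tau)$.

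Off the attractor, one may prefer to read $\nu_n$ in theorem~\ref{t:map} as a bounded solution of $\nu_n=f^*\nu_{n+1}+d\Phi_n$ along the forward orbit itself.
Any such solution gives the same limit.
To see this, extend $X$ and $v=S(X)$ continuously to $\cM$.
The orbit approaches $K$, so $X_n=v_n-f_*v_{n-1}+o(1)$.
As in \eqref{e:parts},
\[
  \nu_nX_n-d\Phi_nv_n=h_{n+1}-h_n+o(1),
  \qquad h_n:=\nu_nf_*v_{n-1}.
\]
Since $h_n$ is bounded, $\nu_nX_n$ has the same time average as $d\Phi\,v$, which is $SC$ for Lebesgue almost every point of the basin.

\appendix

\section{A restriction on the exponent is necessary}
\label{a:example}

Let $f$ be the automorphism of $\R^2/\Z^2$ given by $H=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $\lambda<1$ and $\mu=1/\lambda$.
Condition \eqref{e:alpha} allows every $\alpha<1$.
We show that $\cS$ does not preserve the exponent $\alpha=1$.

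Let $\eps\ne0$ be a constant covector with $f^*\eps=\lambda\eps$, let $0\ne k\in\Z^2$, and take the smooth field $\om=\cos(2\pi k\cdot x)\,\eps$.
By (b), $\cS(\om)=g\eps$, where $g$ is the Weierstrass-type function
\[
  g(x)=\sum_{n\ge0}\lambda^n\cos(2\pi H^nk\cdot x).
\]
The frequencies $\pm H^nk$ are distinct.
The stable line has irrational slope, so $|H^nk|\ge c\mu^n$ for some $c>0$.
Therefore $\sum_n\lambda^{2n}|H^nk|^2=\infty$.
By Parseval's identity $\nabla g\notin L^2$, so $g$ is not Lipschitz.

\end{document}
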